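\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}
\newenvironment{proof}{{\bf Proof.}}{$\quad\square$\medskip}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{Countable Tightness, Metrizable Images and Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of de la Vega's theorem that a countably tight homogeneous compactum has at most $2^{\aleph_0}$ points. The deepest result quoted in the proof is Urysohn's lemma.
\end{abstract}

\section{Introduction}

All spaces are Hausdorff and non-empty, and $\cont=2^{\aleph_0}$. A space has \textit{countable tightness} when the closure of each set is the union of the closures of its countable subsets. It is \textit{homogeneous} when its group of homeomorphisms acts transitively. Settling a conjecture of Arhangel'skii, de la Vega \cite{vega} proved in $ZFC$ that a compact space with both properties has size at most $\cont$. The purpose of this note is to give a simpler proof of that result, which is Theorem \ref{goal} below.

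The original proof uses elementary submodels, and it was recast as a closing-off argument in \cite{amr}. The simplest earlier proof we know is that of Carlson and Ridderbos \cite{cr} (see also \cite{arh06}), reproduced in \cite[Theorem 5.3]{survey}. It is a deduction from four other theorems. For a countably tight compact $X$, they say:
\begin{itemizz}
\item[1.] Some non-empty $G_\delta$ set lies in the closure of a countable set (Arhangel'skii \cite{arh78}).
\item[2.] Every point has a countable local $\pi$-base (Shapirovskii \cite{sha}).
\item[3.] Every cover by $G_\delta$ sets has a subcover of size at most $\cont$ (Pytkeev \cite{pyt}).
\item[4.] If $X$ is homogeneous then $|X|\le d(X)^{\pi\chi(X)}$ (de la Vega and, independently, Ridderbos; see \cite[Section 3]{survey}).
\end{itemizz}
Written out in full, that proof contains two separate constructions of free sequences (for 1 and 2), a closing-off argument with $G_\delta$ covers (for 3), and a coding of points by means of $\pi$-bases (for 4).

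We use none of the four. Our tool is a single map $f$ from $X$ onto a metrizable space. Lemma \ref{fiber} produces $f$ by one short recursion, and it takes the place of both 1 and 2. As $h$ ranges over the homeomorphisms of $X$, the maps $f\circ h$ have at most $\cont$ restrictions to any countable set. This one count (Lemma \ref{closing}) takes the place of the counts in both 3 and 4. In Section \ref{hom} the theorem follows from the two lemmas in a few lines.

Several of the ideas are inherited. The recursion in Lemma \ref{fiber} adapts Shapirovskii's constructions for $\pi$-character and irreducible maps (see \cite{sha} and \cite[Chapter 3]{juh}), and is close to Todorcevic's treatment of free sequences \cite{tod}. Closing off in $\omega_1$ steps is the method familiar from Pol's proof \cite{pol} of Arhangel'skii's inequality. The passage from $x$ to $z$ in Lemma \ref{dense} corresponds to \cite[Lemma 2.1]{vega}, and the use of disjoint neighborhoods in Theorem \ref{goal} is modeled on the proof of 4. Our contribution is to run the whole argument through the maps $f\circ h$, so that one recursion and one count are enough.

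\section{Metrizable images}\label{images}

Throughout this section $X$ is a compact space of countable tightness, not necessarily homogeneous. We first look for a map onto a metrizable space which is irreducible along one fiber, in the following sense.

\begin{lemma}\label{fiber}
There are a continuous map $f$ from $X$ onto a compact metrizable space $Y$ and a point $p\in X$ such that every closed $K\subseteq X$ with $f[K]=Y$ contains the whole fiber $f^{-1}(f(p))$.
\end{lemma}

\begin{proof}
Suppose not. We choose continuous functions $u_\xi:X\to[0,1]$ for $\xi<\omega_1$ so that, for each $\alpha\le\omega_1$, the map $f_\alpha=\langle u_\xi:\xi<\alpha\rangle:X\to[0,1]^\alpha$ satisfies
\begin{itemizz}
\item[$(*)$] every non-decreasing sequence $s\in\{0,1\}^\alpha$ belongs to $f_\alpha[X]$.
\end{itemizz}
This is trivial for $\alpha=0$. At a limit $\alpha$ it follows from compactness, because the closed sets $f_\beta^{-1}(s|\beta)$, $\beta<\alpha$, are non-empty and decreasing.

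Let $f_\alpha$ be given, with $\alpha<\omega_1$. Its range is compact and metrizable, and contains the zero sequence. As the lemma fails, there are a closed $K$ with $f_\alpha[K]=f_\alpha[X]$ and a point $q\notin K$ with $f_\alpha(q)=0$. By Urysohn's lemma, take $u_\alpha$ equal to $0$ at $q$ and to $1$ on $K$. A non-decreasing $s\in\{0,1\}^{\alpha+1}$ either is identically zero or ends in $1$. In the first case $f_{\alpha+1}$ takes the value $s$ at $q$, and in the second it does so at a point of $K$. This completes the recursion.

For each $\beta<\omega_1$, use $(*)$ at $\omega_1$ to pick $x_\beta$ with $u_\xi(x_\beta)=0$ for $\xi<\beta$ and $u_\xi(x_\beta)=1$ for $\xi\ge\beta$. By compactness there is a point
$$x\in\bigcap_{\xi<\omega_1}\overline{\{x_\beta:\beta>\xi\}},$$
and by continuity $u_\xi(x)=0$ for every $\xi$. But countable tightness gives a $\xi<\omega_1$ with $x\in\overline{\{x_\beta:\beta\le\xi\}}$, and then $u_\xi(x)=1$, a contradiction.
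\end{proof}

Fix such $f$, $Y$ and $p$. Let $G$ be the group of homeomorphisms of $X$, and write $fg$ for $f\circ g$. The next lemma is pure counting: it uses only that $|Y|\le\cont$.

\begin{lemma}\label{closing}
There are $D\subseteq X$ and $\Gamma\subseteq G$, both of size at most $\cont$, such that:
\begin{itemizz}
\item[(a)] for every countable $A\subseteq D$ and every $h\in G$, some $g\in\Gamma$ satisfies $fg(a)=fh(a)$ for all $a\in A$;
\item[(b)] for every countable $B\subseteq\Gamma$ and every $x\in X$, some $d\in D$ satisfies $fg(d)=fg(x)$ for all $g\in B$.
\end{itemizz}
\end{lemma}

\begin{proof}
Regard $X$ and $G$ as disjoint sets. Given a countable $C\subseteq X\cup G$, put $A=C\cap X$ and $B=C\cap G$. Since $Y^A$ and $Y^B$ have size at most $\cont$, there is a set $W(C)\subseteq X\cup G$ of size at most $\cont$ which contains, for this $A$ and $B$, a $g$ as in (a) for each $h\in G$ and a $d$ as in (b) for each $x\in X$.

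For $\alpha<\omega_1$, let $M_\alpha$ be the union of the sets $W(C)$ over all countable $C\subseteq\bigcup_{\beta<\alpha}M_\beta$. As $\cont^{\aleph_0}=\cont$, each $M_\alpha$ has size at most $\cont$, and so does $M=\bigcup_{\alpha<\omega_1}M_\alpha$. A countable $C\subseteq M$ lies in $\bigcup_{\beta<\alpha}M_\beta$ for some $\alpha<\omega_1$, so $W(C)\subseteq M$. Take $D=M\cap X$ and $\Gamma=M\cap G$.
\end{proof}

\section{Homogeneity}\label{hom}

We keep $f$, $Y$, $p$, $D$ and $\Gamma$ from Section \ref{images}, and now assume that $X$ is also homogeneous.

\begin{lemma}\label{dense}
$D$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $x\in X$. By (b), the closed sets $\{z\in\overline{D}:fg(z)=fg(x)\}$, $g\in\Gamma$, have the finite intersection property, so some $z\in\overline{D}$ lies in all of them. Choose a countable $A\subseteq D$ with $z\in\overline{A}$, and $h\in G$ with $h(z)=p$. By (a) there is $g\in\Gamma$ such that $fg$ and $fh$ agree on $A$, and hence at $z$. Then
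$$fg(x)=fg(z)=fh(z)=f(p).$$
By (b) with $B=\{g\}$ we have $fg[D]=fg[X]=Y$, so $f$ maps the closed set $g[\overline{D}]$ onto $Y$. Lemma \ref{fiber} now gives $g(x)\in g[\overline{D}]$, that is, $x\in\overline{D}$.
\end{proof}

A second use of (a) and of Lemma \ref{fiber} finishes the proof.

\begin{theorem}[de la Vega]\label{goal}
Every homogeneous compact space $X$ of countable tightness satisfies $|X|\le 2^{\aleph_0}$.
\end{theorem}

\begin{proof}
It is enough to show that $X=\{g^{-1}(p):g\in\Gamma\}$. Let $x\in X$ and choose $h\in G$ with $h(x)=p$. By Lemma \ref{dense}, $fh[D]$ is dense in $Y$. As $Y$ has a countable base, there is a countable $A\subseteq D$ with $fh[A]$ dense in $Y$. By (a), take $g\in\Gamma$ such that $fg$ and $fh$ agree on $A$.

Suppose that $x\ne g^{-1}(p)$. Take disjoint open sets $U\ni x$ and $V\ni g^{-1}(p)$. Then the closed set
$$K=h[X\setminus U]\cup g[X\setminus V]$$
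does not contain $p$. Each $a\in A$ lies outside $U$ or outside $V$, so $h(a)\in K$ or $g(a)\in K$. In either case $fh(a)=fg(a)\in f[K]$. Thus the compact set $f[K]$ is dense in $Y$, and so equals $Y$. By Lemma \ref{fiber} we get $p\in K$, a contradiction.
\end{proof}

\begin{remark}
{\rm The same proof gives the bound $|X|\le 2^{t(X)}$ of \cite{vega2} for all homogeneous compacta. If $\kappa$ is infinite and $t(X)\le\kappa$, read ``of size at most $\kappa$'' for ``countable'', ``of weight at most $\kappa$'' for ``metrizable'', $\kappa^+$ for $\omega_1$, and $2^\kappa$ for $\cont$. The only cardinal facts needed are that $\kappa^+$ is regular, that $\kappa^+\le 2^\kappa=(2^\kappa)^\kappa$, and that a space of weight at most $\kappa$ has at most $2^\kappa$ points.}
\end{remark}

By the \v{C}ech--Posp\'{\i}\v{s}il theorem (see \cite{juh}), a compact space with no point of countable character has at least $2^{\aleph_1}$ points. So, as in \cite{vega}, we obtain:

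\begin{corollary}
If $2^{\aleph_0}<2^{\aleph_1}$, then all countably tight homogeneous compacta are first countable.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{arh78} A.V. Arhangel'skii, \textit{The structure and classification of topological spaces and cardinal invariants}, Uspekhi Mat. Nauk 33 (1978), no.~6, 29--84.

\bibitem{arh06} A.V. Arhangel'skii, \textit{$G_\delta$-modification of compacta and cardinal invariants}, Comment. Math. Univ. Carolin. 47 (2006), 95--101.

\bibitem{amr} A.V. Arhangel'skii, J. van Mill and G.J. Ridderbos, \textit{A new bound on the cardinality of power homogeneous compacta}, Houston J. Math. 33 (2007), 781--793.

\bibitem{survey} N. Carlson, \textit{A survey of cardinality bounds on homogeneous topological spaces}, arXiv:2007.14326.

\bibitem{cr} N. Carlson and G.J. Ridderbos, \textit{On several cardinality bounds on power homogeneous spaces}, Houston J. Math. 38 (2012), 311--332.

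\bibitem{juh} I. Juh\'asz, \textit{Cardinal Functions in Topology: Ten Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{pol} R. Pol, \textit{Short proofs of two theorems on cardinality of topological spaces}, Bull. Acad. Polon. Sci. 22 (1974), 1245--1249.

\bibitem{pyt} E.G. Pytkeev, \textit{About the $G_\lambda$-topology and the power of some families of subsets on compacta}, Colloq. Math. Soc. J\'anos Bolyai 41 (1985), 517--522.

\bibitem{sha} B.\`E. Shapirovskii, \textit{On $\pi$-character and $\pi$-weight in compact Hausdorff spaces}, Dokl. Akad. Nauk SSSR 223 (1975), 799--802.

\bibitem{tod} S. Todorcevic, \textit{Free sequences}, Topology Appl. 35 (1990), 235--238.

\bibitem{vega} R. de la Vega, \textit{Countable tightness, elementary submodels and homogeneity}, arXiv:math/0501076.

\bibitem{vega2} R. de la Vega, \textit{A new bound on the cardinality of homogeneous compacta}, Topology Appl. 153 (2006), 2118--2123.

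\end{thebibliography}

\end{document}
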